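\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\xs}{\xi_F^{G_2/P_{\mathrm{short}}}}
\newcommand*{\xl}{\xi_F^{G_2/P_{\mathrm{long}}}}
\newcommand*{\pf}{\noindent{\bf Proof.} }
\newcommand*{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Zeta Functions for $G_2$ over Number Fields and Their Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki and Weng proved the Riemann Hypothesis for the two zeta functions of $G_2$ over $\Q$. We treat an arbitrary number field. For $P_{\mathrm{short}}$, all non-real zeros are simple and lie on the central line, and the sign of the central value decides the Riemann Hypothesis. For $P_{\mathrm{long}}$, we bound the number of zeros off the line by an explicit absolute constant, show that they are real for all but finitely many fields, and prove the Riemann Hypothesis over three quadratic fields.
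\end{abstract}

\section{Introduction}

To a number field $F$, a split group $G$ and a maximal parabolic subgroup $P$, Weng's construction attaches a zeta function $\xi_F^{G/P}(s)$, obtained as a residue of an Eisenstein period (\cite{SW,W2,W3}). It is a finite sum of products of completed Dedekind zeta functions, with rational functions as coefficients. The Riemann Hypothesis (RH) for it asserts that all its zeros lie on the central line $\Re s=\frac12$.

For $G=G_2$ and $F=\Q$, Suzuki and Weng \cite{SW} proved the RH for both maximal parabolic subgroups, and Ki \cite{Ki} showed that the zeros are simple. For general Chevalley groups over $\Q$, Komori \cite{Ko} proved the functional equation. Ki, Komori and Suzuki \cite{KKS} proved, under a volume hypothesis, that all but finitely many zeros are simple and on the line (see also \cite{W3}). They note that their argument extends to other $L$-functions, and that low-lying zeros have so far required a numerical computation in each case. Over a general number field the RH is known for the rank two zeta function (\cite{LS,W1}).

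Here we study all zeros of the $G_2$ zetas, uniformly in $F$. Let $\xi_F(s)$ be the completed Dedekind zeta function and put
\[
A_F:=\frac{2\,\xi_F(2)}{\mathrm{Res}_{s=1}\xi_F(s)}-1 .
\]
This number is positive and tends to infinity with the absolute discriminant.

\bigskip\noindent
{\bf Theorem A.} {\it Let $F$ be any number field.

\noindent{\rm(1)} All non-real zeros of $\xs(s)$ are simple and lie on the central line.

\noindent{\rm(2)} The RH holds for $\xs(s)$ if and only if $\xs(\frac12)\ge0$. Otherwise exactly two zeros lie off the line; they are simple and belong to $(0,1)$.

\noindent{\rm(3)} The central value is positive if $A_F\le1$ and negative if $A_F\ge6$.}

\bigskip\noindent
{\bf Theorem B.} {\it {\rm(1)} For every number field $F$, at most $40$ zeros of $\xl(s)$ lie off the central line. If $A_F\ge14$, at most $4$ do.

\noindent{\rm(2)} For $F=\Q,\ \Q(\sqrt{-3}),\ \Q(\sqrt{-1}),\ \Q(\sqrt5)$, all zeros of $\xl(s)$ are simple and lie on the central line.

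\noindent{\rm(3)} For all but finitely many $F$, all non-real zeros of $\xl(s)$ are simple and lie on the central line, and there are exactly four real zeros.}

\bigskip
Zeros are counted with multiplicity, and no unproved hypothesis on $\zeta_F$ is used. We have $A_\Q=\pi/3-1$. The eleven quadratic fields of absolute discriminant at most $17$ have $A_F<0.7$, while $\Q(\sqrt{-67})$ has $A_F>6$. Thus both alternatives in Theorem A occur, and the two theorems contain the RH of \cite{SW}.

One would like to have Theorem A(1) for $P_{\mathrm{long}}$ as well. We do not prove this: for the finitely many fields left out by Theorem B(2) and (3), we obtain only the bound in B(1).

We start from the decomposition $E(s)-E(1-s)$ of \cite{SW} and from an inequality of Lagarias and Suzuki \cite{LS}. Zeros are counted by a Hermite--Biehler theorem with finitely many exceptions, a variant of the theorem of Vel\'asquez Casta\~n\'on \cite{V}; see also \cite{Ki}. The main new step is Proposition \ref{p1}. It replaces a contour integral evaluated by computer in \cite{SW} with an argument valid for every $F$. Exceptional real zeros of a similar kind occur for the constant term of the $SL(2)$ Eisenstein series (\cite{H,LS}).

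Section 2 recalls the zetas and Section 3 collects the tools. Theorem A is proved in Sections 4 and 5, and Theorem B in Section 6. Section 7 contains the proof of the counting lemma.

\section{Zetas for $G_2$ over $F$}

The period of $G_2$ over $F$ is
\[
\sum_{w\in W}\ \prod_{\alpha\ \mathrm{simple}}\frac1{\langle w\lambda,\alpha^\vee\rangle-1}
\prod_{\alpha>0,\,w\alpha<0}\frac{\xi_F(\langle\lambda,\alpha^\vee\rangle)}{\xi_F(\langle\lambda,\alpha^\vee\rangle+1)} .
\]
It is unchanged if $\xi_F$ is replaced by $\xi:=\xi_F/\mathrm{Res}_{s=1}\xi_F$. The residue calculation of \cite[\S3]{SW} then applies without change. Up to positive constants it gives
\[
\xl(s)=U_1(s)+U_1(1-s),\qquad \xs(s)=U_2(s)+U_2(1-s),
\]
where
\begin{align*}
\frac{U_1(s)}{\xi(2s)}&=\Big(\frac{\xi(2)}{s-2}-\frac1{2s-2}\Big)\xi(s+1)\xi(3s)-\frac{\xi(s)\xi(3s)}{(3s-2)(s+1)}-\frac{\xi(s)\xi(3s-1)}{6s(s-1)},\\
\frac{U_2(s)}{\xi(2s)}&=\Big(\frac{\xi(2)}{s-3}-\frac1{2s}\Big)\xi(s+2)-\frac{\xi(s+1)}{(s-1)(s+2)}-\frac{\xi(s)}{2(s-1)(s+1)} .
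\end{align*}
Put $v=s(s-1)$, $\chi(s)=v\,\xi(s)$ and $A=A_F$. Then $\chi(1-s)=\chi(s)$, $\chi(1)=1$ and $\chi(2)=1+A$. As in \cite[\S4]{SW}, set
\begin{align*}
f_1(s)&=(s-1)(3s-2)(As-A+1)\chi(s+1)\chi(3s)\\
&\qquad-2(s-1)(s-2)\chi(s)\chi(3s)+(2-v)\chi(s)\chi(3s-1),\\
f_2(s)&=(s-1)^2(As+3)\chi(s+2)-2(s-1)(s-3)\chi(s+1)+(6-v)\chi(s).
\end{align*}
Since $f_1(0)=f_2(-1)=0$, the functions
\[
E_1(s)=\frac{\chi(2s)f_1(s)}{s},\qquad E_2(s)=\frac{\chi(2s)f_2(s)}{s+1},\qquad N_i(s)=E_i(s)-E_i(1-s)
\]
are entire. Clearing denominators, we find
\begin{equation}\label{N}
\begin{aligned}
N_1(s)&=12v^2(v-2)(9v+2)(2s-1)\,\xl(s),\\
N_2(s)&=4v^2(v-6)(2s-1)\,\xs(s).
\end{aligned}
\end{equation}
Substitution gives $N_1(\frac23)=N_2(1)=0$ and, with $b=\chi'(1)$,
\begin{equation}\label{at1}
\begin{aligned}
N_1(1)&=6\chi'(2)-4A-10b+2A(A-b),\\
N_2'(1)&=9\chi'(2)-6A-15b+3A(A-b).
\end{aligned}
\end{equation}

\section{Proof of the Theorems. Preliminaries}

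\subsection{The function $\chi(s)$}

The zeros $\rho=\beta+i\gamma$ of $\chi$ satisfy $0<\beta<1$. Group them into pairs $\{\rho_j,1-\rho_j\}$, and put $\gamma_j=|\Im\rho_j|$ and $a_j=1/(\rho_j(1-\rho_j))$. As an entire function of $v$, $\chi$ has order $\frac12$. Hence
\[
\chi(s)=\prod_j(1+a_jv)=\sum_{k\ge0}e_kv^k,\qquad e_1=b,\qquad A=\sum_{k\ge1}2^ke_k .
\]

\begin{lem}\label{l1}
{\rm(1)} All $e_k\ge0$. Moreover $0<b\le A/2$, $\chi'(2)\ge3A/2$, and $|\chi(s)-1|\le A|v|/2$ for $|v|\le2$.

\noindent{\rm(2)} $1+A=\prod_j|1+2a_j|$, and $|1+2a_j|^2\ge1+4/(\gamma_j^2+\frac14)$.

\noindent{\rm(3)} If $b\le1$, then $(k+1)e_{k+1}\le be_k$ for all $k$.
\end{lem}
\pf Write $1/a_j=p+iq$. Then $0<p=\beta(1-\beta)+\gamma_j^2\le\gamma_j^2+\frac14$ and $q^2\le p$. So $\Re a_j>0$, and the non-real $a_j$ occur in conjugate pairs. This gives (1). Part (2) follows from $|1+2a_j|^2=1+4(p+1)/(p^2+q^2)\ge1+4/p$.

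If $|q|>p$ for some $j$, then $p<1$ and $b\ge2\Re a_j\ge2/(p+1)>1$. So in (3) we have $|a_j|^2\le2(\Re a_j)^2$ for all $j$. Each real linear or quadratic factor $P(v)$ of the product therefore satisfies $P'\le P'(0)P$ coefficientwise. This property passes to products. \eop

In particular, \eqref{at1} shows that
\begin{equation}\label{pos}
N_1(1)>0,\qquad N_2'(1)>0 .
\end{equation}
Put $\theta(s)=\chi(s)/\chi(s+1)$ and write $s=\sigma+it$. The inequality $|\theta|<1$ below is that of \cite{LS}.

\begin{lem}\label{l2}
{\rm(1)} $|\chi(s)|\le|\chi(s+m)|$ for $m\ge1$ and $\sigma\ge(1-m)/2$. For $\sigma>0$,
\begin{equation}\label{bl}
|\theta(s)|^{-2}=\prod_\rho\Big(1+\frac{4\beta\sigma}{|s-\rho|^2}\Big)>1 .
\end{equation}
{\rm(2)} For $\sigma>0$ and $r=|s-1|/|s+1|$,
\[
|\Im\theta(s)|\le\frac{|t|}{2\sigma}\big(1-|\theta(s)|^2\big),\qquad |\theta(s)|\le\frac{r+\theta(1)}{1+r\theta(1)} .
\]
{\rm(3)} As the absolute discriminant $D_F$ tends to infinity, $\theta\to0$ locally uniformly on $\sigma>0$. In particular $A=1/\theta(1)-1\to\infty$.
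\end{lem}
\pf For (1), compare the factor $s-\rho$ of $\chi(s)$ with the factor $s+m-(1-\bar\rho)$ of $\chi(s+m)$. Part (2) is the Schwarz--Pick inequality for the pairs of points $(s,\bar s)$ and $(s,1)$.

For (3), note that $\zeta_F(x)/\zeta_F(x+1)\le\zeta(x)^{[F:\Q]}$ for real $x>1$. At each infinite place, the quotient of the gamma factors at $x$ and $x+1$ tends to $0$ as $x\to\infty$. So $0<\theta(x)\le D_F^{-1/2}$ for $x$ above an absolute constant. Now apply Vitali's theorem. \eop

\subsection{Counting zeros}

Let $\HH=\{\sigma>\frac12\}$, and let $\nu(E)$ be the number of zeros of $E$ in $\HH$. Call an entire function $E$ \emph{admissible} if
\begin{enumerate}
\item[(i)] it is real on the real axis, positive for large real $s$, and has finitely many zeros in $\overline\HH$;
\item[(ii)] $S(s)=E(1-s)/E(s)$ is bounded for large $|s|$ in $\overline\HH$, and tends to $0$ as $s\to+\infty$.
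\end{enumerate}
By Lemma \ref{l2}(1), $f_i$ is asymptotic to its first term as $|s|\to\infty$ in $\overline\HH$. The same lemma and $\theta(+\infty)=0$ show that $E_1$, $E_2$, $f_1$ and $f_2$ are admissible. So is the sum $L_i$ of the first two terms of $f_i$. The third term $R_i=f_i-L_i$ is real on the central line.

We define $\arg E(\frac12+it)$, for $t>0$, by continuous variation from a large real point, along a quarter circle and then down the line, passing to the right of any zero. By the argument principle,
\begin{equation}\label{ap}
\pi\nu(E)=\lim_{t\downarrow0}\arg E(\tfrac12+it)-\tfrac\pi2\,\mathrm{ord}_{1/2}E .
\end{equation}
On the line $S=e^{-2i\arg E}$. At a point of the line where $S=1$, we thus have $S'=-2\frac d{dt}\arg E$. Call such a point \emph{exceptional} if $S'\ge0$. A multiple zero of $E(s)-E(1-s)$ on the line is exceptional, provided $E\ne0$ there.

\begin{lem}\label{l3}
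Let $E$ be admissible and $N(s)=E(s)-E(1-s)$.

\noindent{\rm(1)} Let $B$ be the Blaschke product of $\HH$ formed with the zeros of $E$ in $\HH$. Then $\arg(SB)$ is non-increasing in $t$ on the line.

\noindent{\rm(2)} $\nu(N)+\#\{\text{exceptional points}\}\le\nu(E)$.

\noindent{\rm(3)} Suppose $E(\frac12+it)\neq0$ for $t\ge t_0>0$. Let $n$ be the number of zeros of $N$ on the line with $|t|\le t_0$. Then
\[
\nu(N)+\#\{\text{exceptional points with }|t|>t_0\}+\frac{n-1}2\le\frac1\pi\arg E(\tfrac12+it_0).
\]
\end{lem}

The proof is given in Section 7. For $s=\frac12+it$ we always write
\[
u=|s|^2=-v=t^2+\tfrac14,\qquad \phi=\arctan2t .
\]

\section{Proof of Theorem A: first step}

This section is devoted to the following result.

\begin{prop}\label{p1}
For every $F$, the function $f_2$ has no zero on the central line, and $\nu(f_2)\le2$.
\end{prop}

Write
\[
L_2=(s-1)^2(As+3)\chi(s+2)\,(1-Q),\qquad Q=\frac{2(s-3)\,\theta(s+1)}{(As+3)(s-1)} .
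\]
In Sections 4.1 and 4.2, $s=\frac12+it$ with $t>0$.

\subsection{The argument of $L_2$}

\begin{lem}\label{l4}
The inequalities $\Re Q\ge1$ and $\Im Q\le0$ never hold together.
\end{lem}
\pf We have $\theta(s+1)=Q\eta$, where
\[
\eta=\frac{(As+3)(s-1)}{2(s-3)}=\frac{Au+\frac32-3it}{5-2it}.
\]
A direct calculation gives $\Re\eta>0$ and
\[
-\Im\eta-\frac t3\big(1-|\eta|^2\big)=\frac{t\big[(Au-\frac32)^2+11+5t^2\big]}{3(25+4t^2)}>0 .
\]
Suppose both inequalities hold. Then $|\eta|\le|\theta(s+1)|<1$, so $\Im\eta<0$. Hence
\[
-\Im\theta(s+1)=-\Re Q\,\Im\eta-\Im Q\,\Re\eta\ge-\Im\eta>\frac t3\big(1-|\theta(s+1)|^2\big).
\]
This contradicts Lemma \ref{l2}(2). \eop

Consequently $L_2(s)\ne0$, and
\begin{equation}\label{Phi}
\Phi(t):=\arg L_2(s)=2\pi-2\phi+\psi+\arg(1-Q),\qquad-\pi<\arg(1-Q)<\frac\pi2 .
\end{equation}
Here $\psi=\arg\big[(As+3)\chi(s+2)\big]$ is positive and tends to $0$ with $t$. In particular $\Phi>0$.

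\subsection{Points where $L_2$ does not dominate}

Put $y=\sqrt{1+6/u}$. If $|L_2(s)|\le|R_2(s)|$, the triangle inequality gives
\begin{equation}\label{bad}
|As+3|\le2y\,|\theta(s+1)|+y^2\,|\theta(s)\theta(s+1)| .
\end{equation}

\begin{lem}\label{l5}
If \eqref{bad} holds, then $\gamma_j>t$ for all $j$. In particular $R_2(s)>0$.
\end{lem}
\pf Suppose $\gamma_j\le t$. We claim that
\begin{equation}\label{gain}
|\theta(s+1)|^2\le\frac{u+2z}{u+8z},\qquad|\theta(s)\theta(s+1)|^2\le\frac u{u+8z},
\end{equation}
where either $z=1$ and $Au\ge4$, or $z=6$ and $Au\ge2$.

First let $a_j$ be non-real. Lemma \ref{l1}(2), applied to $a_j$ and $\bar a_j$, gives $Au\ge4$. Keep in \eqref{bl} only the two zeros $\beta+i\gamma_j$ and $1-\beta+i\gamma_j$. We get $|\theta(s+1)|^{-2}\ge1+6/(u+2)$ and $|\theta(s)|^{-2}\ge1+2/u$. This is \eqref{gain} with $z=1$.

Next let $a=a_j$ be real. Then $x=au\ge1$ and $Au\ge2x$. The squared moduli of the factor $1+av$ at $s$, $s+1$, $s+2$ are
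\[
(x-1)^2,\qquad(x-1)^2+2a(1+x),\qquad(x-1)^2+8a(1+x)+12a^2 .
\]
The other zeros only decrease $|\theta|$. So \eqref{gain} holds for every positive $z\le x(x+1)/(x-1)^2$. Take $z=6$ if $x\le2$, and $z=1$ otherwise. This proves the claim.

By \eqref{gain} and $(2p+q)^2\le6p^2+3q^2$, the square of the right side of \eqref{bad} is at most
\[
9+\frac{12u+180}{u(u+8)}<9+\frac{28}u\quad(z=1),\qquad
9+\frac{540-288u}{u(u+48)}<9+\frac{10}u\quad(z=6).
\]
But $|As+3|^2=9+3A+A^2u$ is at least $9+28/u$ in the first case and $9+10/u$ in the second. This contradicts \eqref{bad}.

Thus all $\gamma_j>t$, and then $\chi(s)=\prod_j(1-a_ju)>0$. \eop

\begin{lem}\label{l6}
If \eqref{bad} holds, then $\Phi(t)<3\pi$.
\end{lem}
\pf Put $g=\log|1+As/3|-\log|\theta(s+1)|$. We first show that
\begin{equation}\label{pg}
\psi\le\tfrac{3\pi}4\,tg .
\end{equation}
By Lemma \ref{l5}, the zeros of $\chi$ form conjugate pairs $\beta\pm i\gamma$ with $\gamma>t$. For one pair put $X=\frac52-\beta>\frac32$ and $r_\pm^2=X^2+(t\pm\gamma)^2$. Its contribution to $g$ is
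\[
-\frac12\sum_\pm\log\Big(1-\frac{2X-1}{r_\pm^2}\Big)\ge\frac{2X}3\big(r_+^{-2}+r_-^{-2}\big).
\]
Its contribution to $\psi$ is $\delta=\arg\big[(X+it)^2+\gamma^2\big]\in(0,\frac\pi2)$, and
\[
\frac2\pi\,\delta\le\sin\delta=\frac{2Xt}{r_+r_-}\le Xt\big(r_+^{-2}+r_-^{-2}\big).
\]
Also $\arg(1+cs)\le2t\log|1+cs|$ for $c\ge0$, as one sees by differentiating in $c$. Summing, we obtain \eqref{pg}.

By \eqref{Phi} and \eqref{pg}, it now suffices to prove
\[
tg\le h(t):=\frac23+\frac8{3\pi}\arctan2t .
\]
The function $h$ increases, $h(t)/t$ decreases, $h(\frac12)=\frac43$, and $h(\frac34)=1.5008\ldots$. From \eqref{bad} we have $g\le\log\frac{2y+y^2}3$.

If $t\le\frac12$, then $y\le5$, so $g<\frac83\le h(t)/t$.

If $\frac12\le t\le\frac34$, then $y\le\sqrt{13}$, so $g<2<h(t)/t$.

If $t\ge\frac34$, then $y\le4$, so $(2+y)/3\le\sqrt y$. Since $u(u+6)\ge9t^2$,
\[
tg\le\frac{3t}2\log y\le\frac{3t}4\Big(y-\frac1y\Big)=\frac{9t}{2\sqrt{u(u+6)}}\le\frac32<h(t).
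\]
\eop

\subsection{Proof of Proposition \ref{p1}}

We have
\begin{equation}\label{half}
f_2(\tfrac12)=\tfrac{A+6}8\chi(\tfrac52)-\tfrac52\chi(\tfrac32)+\tfrac{25}4\chi(\tfrac12).
\end{equation}
The values of $v$ at these three points are $\frac{15}4,\frac34,-\frac14$. The number $\frac34(\frac{15}4)^k-\frac52(\frac34)^k+\frac{25}4(-\frac14)^k$ equals $\frac92$ for $k=0$ and $-\frac58$ for $k=1$, and is positive for $k\ge2$. Therefore
\[
f_2(\tfrac12)\ge\tfrac92-\tfrac58b+\tfrac b4\big(1+\tfrac{15}4b\big)>0 .
\]
In particular $\nu(f_2)$ is even.

We claim that $\Phi(t)=\pi$ has at most one solution $t>0$, and that $\Phi'>0$ there. Since $L_2(1)=0$ and $\Phi(0+)\le5\pi/2$, formula \eqref{ap} gives $\nu(L_2)\in\{1,2\}$.

Suppose $\nu(L_2)=1$. By Lemma \ref{l3}(2) and conjugation, $L_2$ has no exceptional point with $t\ne0$. So $\Phi'>0$ wherever $\Phi=\pi$, which gives the claim.

Suppose $\nu(L_2)=2$. Then both zeros are real and $\Phi(0+)\ge2\pi$. On $(0,t)$ the argument of each Blaschke factor drops by less than $\pi$. Lemma \ref{l3}(1) gives $\Phi(t)>\Phi(0+)-\pi\ge\pi$, so there is no solution.

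Let $t_1$ be the solution, or $t_1=0$ if there is none. For $t>t_1$ we have $f_2/L_2\notin(-\infty,0]$. Indeed, otherwise $R_2/L_2\le-1$, so $L_2$ is real and \eqref{bad} holds. Lemma \ref{l6} then forces $\Phi=2\pi$, so $L_2>0$. But $R_2>0$ by Lemma \ref{l5}, a contradiction. Hence $\Psi=\arg f_2$ is continuous for $t>t_1$, and $|\Psi-\Phi|<\pi$ there.

If $t_1=0$, then $\pi\nu(f_2)=\Psi(0+)\le7\pi/2$, and so $\nu(f_2)\le2$.

Let $t_1>0$, and recall that $\Im f_2=\Im L_2$ on the line. Just above $t_1$, both $\Phi$ and $\Psi$ lie in $(\pi,2\pi)$. On $(0,t_1)$ we have $0<\Phi<\pi$, so $\Im f_2>0$. If $f_2(\frac12+it_1)\ne0$, then on $(0,t_1)$ the function $\Psi$ stays in $(0,\pi)$ or in $(2\pi,3\pi)$. So $\nu(f_2)\le3$, and by parity $\nu(f_2)\le2$.

Finally suppose $f_2(\frac12+it_1)=0$. This zero is simple because $\Phi'(t_1)>0$. Passing it lowers $\Psi$ by $\pi$, into $(0,\pi)$. By parity $\nu(E_2)=\nu(f_2)=0$. This contradicts Lemma \ref{l3}(2), since $N_2(1)=0$. \eop

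\section{Proof of Theorem A: second step}

\subsection{Proof of (1) and (2)}

By Proposition \ref{p1}, $E_2$ has no zero on the line and $\nu(E_2)\le2$. By \eqref{pos}, $s=1$ is a simple zero of $N_2$; it is a pole of $\xs$. Lemma \ref{l3}(2) leaves room for at most one further zero in $\HH$ or one exceptional point. By conjugation, such a point is real. In view of \eqref{N} and the functional equation, this proves (1).

By \eqref{N}, $\xs(\frac12)=-\frac8{25}N_2'(\frac12)$. Also $S'(\frac12)=-N_2'(\frac12)/E_2(\frac12)$, and $E_2(\frac12)>0$. If the central value is non-negative, then $\frac12$ is exceptional. So there is no further zero in $\HH$, and the RH holds.

If the central value is negative, then $N_2$ is positive just to the right of $\frac12$ and negative just to the left of $1$. It therefore has a zero in $(\frac12,1)$, which is simple and is the only further zero in $\HH$. \eop

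\subsection{Proof of (3)}

Put $\Sigma=\frac34N_2'(\frac12)=(2b-\frac23)f_2(\frac12)+f_2'(\frac12)$. Use \eqref{half} and
\[
f_2'(\tfrac12)=\tfrac{A+6}8\chi'(\tfrac52)-\tfrac{A+12}4\chi(\tfrac52)+6\chi(\tfrac32)-\tfrac52\chi'(\tfrac32).
\]
Expanding in the $e_k$, and using $A-2b=\sum_{k\ge2}2^ke_k$, we obtain
\begin{equation}\label{Sig}
\Sigma=b\big(\tfrac{15}{16}Ab-\tfrac12A-\tfrac54b\big)+\sum_{k\ge2}c_ke_k,\qquad c_k=(\tfrac{15}4)^kp_k-q_k,
\end{equation}
where
\begin{align*}
p_k&=\tfrac{A+6}8\big(2b+\tfrac{16k}{15}-\tfrac83\big)-\tfrac32,\\
q_k&=(\tfrac34)^k\big(5b+\tfrac{20k-23}3\big)-\tfrac{25}4\big(2b-\tfrac23\big)(-\tfrac14)^k+\tfrac{2^k}3 .
\end{align*}
In particular $c_2=\frac{305}{16}b+\frac{225}{64}Ab-\frac{15}{16}A-\frac{63}2$.

Let $A\le1$, so that $b\le\frac12$. The first term of \eqref{Sig} is negative and $c_2<-20$. For $k\ge3$ we have $p_k\le k-3$ and $q_k>0$. Lemma \ref{l1}(3) gives $e_k\le8e_22^{-k}/k!$. Hence
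\[
\sum_{k\ge3}c_ke_k\le8e_2\sum_{k\ge3}\frac{(k-3)2^k}{k!}=8\big(9-\exp2\big)e_2\le13e_2,
\]
and $\Sigma<0$.

Let $A\ge6$. If $b\le1$, Lemma \ref{l1}(3) gives $7\le\exp2b$. So in all cases $b>0.97$. Then the first term of \eqref{Sig} and $c_2$ are positive. For $k\ge3$,
\[
p_k\ge3b+\tfrac{8k}5-\tfrac{11}2\ge b+\tfrac k3,\qquad q_k\le(10+2^k)\big(b+\tfrac k3\big),
\]
so $c_k>0$. Hence $\Sigma>0$. \eop

\section{Proof of Theorem B}

Let $M$ be the first term of $f_1$. In this section we write
\[
L_1=M(1-Q),\qquad Q=\frac{2(s-2)\,\theta(s)}{(3s-2)(As-A+1)} .
\]
Since $N_1(\frac23)=0$, \eqref{N} shows that $\xl$ has at most $2(\nu(N_1)-1)$ zeros off the line.

\subsection{Estimates on the central line}

For $s=\frac12+it$, the inequality $|MQ|+|R_1|<|M|$ holds as soon as
\begin{equation}\label{dom}
|As-A+1|>\frac{\sqrt{u+2}\,\big(\sqrt{u+2}+2\sqrt u\big)}{\sqrt{u(9u-2)}}\,|\theta(s)| .
\end{equation}

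\begin{lem}\label{l7}
Inequality \eqref{dom} holds if $A\ge14$ or $At^2\ge\frac73$.
\end{lem}
\pf Let $A\ge14$. In Lemma \ref{l2}(2) we have $r=\sqrt{u/(u+2)}\ge\frac13$ and $\theta(1)\le\frac1{15}$, so $|\theta(s)|\le\frac{27}{23}r$. The right side of \eqref{dom} is then at most $5\cdot\frac{27}{23}<6$. The left side is at least $A/2-1\ge6$.

In the second case use $|\theta|<1$ and $(\sqrt{u+2}+2\sqrt u)^2\le9u+6$. Since $|As-A+1|^2=1-A+A^2u$, it suffices to show
\[
Au(Au-1)>\frac{26u+12}{9u-2}.
\]
The right side is less than $\frac{26}9+2t^{-2}$. As $Au\ge\frac73+\frac7{12}t^{-2}$, the left side is at least $\frac{28}9+\frac{77}{36}t^{-2}$. \eop

For $t>0$, let $\varphi_1,\varphi_2,\varphi_3$ be the arguments of $\chi(s+1),\chi(2s),\chi(3s)$, and let $\vartheta=\arg(As-A+1)\in(0,\pi)$. Then
\begin{equation}\label{argM}
\arg M=2\pi-\phi-\arctan6t+\vartheta+\varphi_1+\varphi_3,\qquad\arg E_1=\arg f_1+\varphi_2-\phi .
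\end{equation}
We have $\varphi_k=\sum_j\varphi_{k,j}$, where $\varphi_{k,j}$ is the mean of $\arg\big[(X+ikt)^2+\gamma_j^2\big]$ over $\beta=\Re\rho_j$ and $\beta=1-\Re\rho_j$. Here $X=\frac32-\beta$ for $k=1,3$, and $X=1-\beta$ for $k=2$. Since $\arctan x\le x$,
\begin{equation}\label{ph}
0<\varphi_{k,j}<\pi,\qquad(\gamma_j^2-k^2t^2)\,\varphi_{k,j}\le m_kt,\qquad(m_1,m_2,m_3)=(2,2,6).
\end{equation}
Lemma \ref{l1}(2) and $\log(1+x)\ge2x/(2+x)$ give
\begin{equation}\label{Lam}
\Lambda:=\sum_j\frac1{\gamma_j^2+\frac94}\le\frac12\log(1+A).
\end{equation}

\subsection{Proof of (1)}

Let $A\ge14$. The zeros of $M$ in $\HH$ are $\frac23$, $1-1/A$ and $1$. By Lemma \ref{l7} and Rouch\'e's theorem, $E_1$ has no zero on the line and $\nu(E_1)=3$. Lemma \ref{l3}(2) gives $\nu(N_1)\le3$.

Let $A<14$ and take $t^2=7/(3A)$. By \eqref{ph},
\[
\varphi_1+\varphi_2+\varphi_3\le\Lambda\big[\pi(14t^2+\tfrac{27}4)+10t\big].
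\]
Use \eqref{Lam} and $\log(1+A)\le A/\sqrt{1+A}$. The right side is at most
\[
\pi\,\frac{49/3+27A/8}{\sqrt{1+A}}+5\sqrt{7/3}<18.9\,\pi .
\]
Since $t^2>\frac16$, we have $2\phi+\arctan6t>\frac\pi2$. Lemma \ref{l7} gives $|f_1/M-1|<1$ from this height on. So \eqref{argM} yields $\arg E_1<(2.5+18.9+0.5)\pi$. By Lemma \ref{l3}(3), $\nu(N_1)\le21$. \eop

\subsection{Proof of (2)}

The table lists $A$ and the three lowest ordinates of zeros of $\chi$. These zeros are known to be simple and on the line (\cite{Sp,R}). The last three columns are explained below.
\[
\begin{array}{l|c|ccc|ccc}
F&A&\gamma_1&\gamma_2&\gamma_3&\varphi_1&\varphi_2&\varphi_3\\\hline
\Q&0.04720&14.1347&21.0220&25.0109&0.26&0.34&3.44\\
\Q(\sqrt{-3})&0.17195&8.0397&11.2492&14.1347&0.47&0.58&3.27\\
\Q(\sqrt{-1})&0.22129&6.0209&10.2438&12.9881&0.53&0.77&4.02\\
\Q(\sqrt5)&0.22297&6.6485&9.8314&11.9588&0.53&0.68&3.85
\end{array}
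\]
Define $t_0>0$ by $At_0^2=\frac54$. Then $t_0^2>5.6$.

\medskip\noindent
{\bf a) We have $|Q|<1$ and $|R_1|<|L_1|$ for $t\ge t_0$.}
By Lemma \ref{l7} we may assume $At^2\le\frac73$. Then $3t^2<\gamma_1^2$ and $\chi(s)>0$. Since $\gamma_1>6$,
\[
0.9A\le\log(1+A)\le\sum_j2\gamma_j^{-2}\le\tfrac{17}8\Lambda,
\]
so $\Lambda\ge0.42A$. Put $p(\tau)=\sum_\rho\big(\frac94+(\tau-\gamma)^2\big)^{-1}$. Pairing $\pm\gamma$ shows that $p(\tau)\ge2\Lambda$ for $0\le\tau\le t$. Pairing $\beta$ with $1-\beta$ shows that $\varphi_1'\ge p$ and, by \eqref{bl}, that $-\log|\theta(s)|\ge p(t)/2$. Thus
\[
|\theta(s)|^{-2}\ge1+0.84A,\qquad 0.84At\le\varphi_1<2,
\]
where the upper bound comes from \eqref{ph} and \eqref{Lam}.

Write $1/Q=\varrho e^{i\omega}$, with $\omega=\vartheta+\varphi_1+\arctan\frac1{6t}-\arctan\frac3{2t}$. Using $At^2\ge\frac54$, we get
\[
\varrho^2\ge\frac94\cdot\frac{t^2+1.36}{t^2+2.25},\qquad\varrho\ge\frac32-\frac{0.67}{t^2}>1.38,
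\]
\[
4>\omega\ge\arctan\frac5{4t}+\frac{1.05}t-\arctan\frac4{3t}\ge\frac{0.96}t .
\]
Therefore
\[
|1/Q-1|^2=(\varrho-1)^2+4\varrho\sin^2\frac\omega2\ge\frac14+\frac{1.38\cdot0.9-0.67}{t^2}>\frac{u+2}{4u}.
\]
Now $|L_1|=2\sqrt{u(u+2)}\,|\chi(s)\chi(3s)|\,|1/Q-1|$ and $|R_1|\le(u+2)|\chi(s)\chi(3s)|$. This proves a).

\medskip\noindent
{\bf b) We have $\arg E_1(\frac12+it_0)<3\pi$.}
Let $t=t_0$. Bound $\varphi_{3,1}$ by $\frac\pi2+\arctan(3t-\gamma_1)$, and every other $\varphi_{k,j}$ by $m_kt/(\gamma_j^2-k^2t^2)$. By \eqref{Lam},
\[
\sum_{j\ge3}\frac1{\gamma_j^2-k^2t^2}\le\frac{\gamma_3^2+\frac94}{\gamma_3^2-k^2t^2}\Big(\frac{\log(1+A)}2-\frac1{\gamma_1^2+\frac94}-\frac1{\gamma_2^2+\frac94}\Big).
\]
This gives the upper bounds for $\varphi_k$ in the table. Also $\vartheta<0.54$. By \eqref{argM} and a),
\[
\arg L_1\le\pi+\frac2{3t_0}+0.54+\arcsin\frac1{1.38}+\varphi_1+\varphi_3<9.33<3\pi .
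\]
By a), $|\arg f_1-\arg L_1|<\frac\pi2$. As $\Im f_1=\Im L_1$, it follows that $\arg f_1<3\pi$. Since $\varphi_2<1<\phi$, we obtain b).

\medskip\noindent
{\bf c) We have $N_1'(\frac12)<0$.}
Put $X_0=\chi(\frac12)$, $X_1=\chi(\frac32)$ and $Y=\chi'(\frac32)$. Then $\frac14N_1'(\frac12)$ equals
\[
\tfrac{b-1}2\big[(X_1-3X_0)^2-\tfrac A2X_1^2\big]+(\tfrac54A-2)X_1^2+(1-\tfrac A2)X_1Y+4X_0X_1-\tfrac92X_0Y .
\]
Regard this as a polynomial in $(A,X_0,X_1,Y)$, with $b\le\frac18$ fixed. At the point $(2b,1-\frac b4,1+\frac{3b}4,2b)$ its value is
\[
-\tfrac14b^2(1-\tfrac34b)(1-\tfrac32b)\le-0.18b^2 .
\]
This point and the true one lie in the box $[0,\frac14]\times[\frac{31}{32},1]\times[1,\frac{35}{32}]\times[0,\frac14]$. There the four partial derivatives are at most $1.8$, $0$, $3$ and $-3.2$. By Lemma \ref{l1}(3), all four increments from this point to the true one are non-negative. Those of $A$ and $X_1$ are at most $4.4e_2$ and $0.6e_2$, and that of $Y$ is at least $3e_2$. Since $e_2\le b^2/2$,
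\[
\tfrac14N_1'(\tfrac12)\le-0.18b^2+0.12e_2<0 .
\]

By c), $\nu(N_1)$ is odd. By a) and b), the left side in Lemma \ref{l3}(3) is at most $2$. Hence $\nu(N_1)=1$ and $n\le3$. Exceptional points with $|t|>t_0$ occur in pairs, so there are none. Thus all zeros of $\xl$ are simple and lie on the line. \eop

\subsection{Proof of (3)}

Only finitely many fields have bounded discriminant, so we let $D_F\to\infty$ and use Lemma \ref{l2}(3). First,
\[
N_1(\tfrac34)=\big(\tfrac1{48}+o(1)\big)A\,\chi(\tfrac32)\chi(\tfrac74)\chi(\tfrac94)>0 .
\]
Next put $\varepsilon=1/(2A)$. For $k=1,2,3$, Lemma \ref{l1}(1) gives $\chi(1-k\varepsilon)\ge\frac14$, and Lemma \ref{l2}(2) gives $\theta(1-k\varepsilon)=O(\varepsilon)$. Hence $\chi(2-k\varepsilon)\gg A$. Since $\theta(2-3\varepsilon)\to0$,
\[
E_1(1-\varepsilon)=-\big(\tfrac12+o(1)\big)\,\varepsilon\,\frac{\chi(2-\varepsilon)\chi(2-2\varepsilon)\chi(2-3\varepsilon)}{\theta(2-3\varepsilon)},
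\]
and so $E_1(1-\varepsilon)/A^2\to-\infty$. On the other hand, Lemma \ref{l1}(1) gives $f_1(\varepsilon)=O(A)$ and $E_1(\varepsilon)=O(A^2)$. Thus $N_1(1-\varepsilon)<0$, while $N_1(1)>0$ by \eqref{pos}.

So $N_1$ has two zeros in $(\frac34,1)$ besides the zero $\frac23$. By Section 6.2, $\nu(E_1)=3$ and $E_1\ne0$ on the line. Lemma \ref{l3}(2) now shows that these three zeros are simple, that there is no other zero in $\HH$, and that there is no exceptional point. \eop

\section{Proof of Lemma \ref{l3}}

The function $SB$ is holomorphic and bounded on $\overline\HH$, with modulus $1$ on the line. By the Phragm\'en--Lindel\"of principle, $|SB|\le1$ in $\HH$. The Cauchy--Riemann equations give (1).

For $\lambda>1$ put
\[
N_\lambda(s)=\lambda E(s)-E(1-s)=(E/B)(\lambda B-SB).
\]
Since $|B|\to1$ at infinity, Rouch\'e's theorem on large half-discs gives $\nu(N_\lambda)=\nu(E)$. Let $\lambda\downarrow1$. By Hurwitz's theorem, each zero of $N$ in $\HH$ attracts as many zeros of $N_\lambda$ as its multiplicity.

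Each exceptional point $s_0$ also attracts a zero of $N_\lambda$ from $\HH$. If $S'(s_0)>0$, the nearby solution of $S=\lambda$ lies to the right of $s_0$. If $S-1$ has order $m\ge2$ at $s_0$, the $m$ nearby solutions approach in equally spaced directions. None of these directions is vertical, because $|S|=1$ on the line. So at least one solution lies in $\HH$. This proves (2).

For (3) we may assume $N(\frac12+it_0)\ne0$; otherwise increase $t_0$ slightly and pass to the limit. Let $\Gamma$ be the central line, with small semicircles to the right of the $n$ zeros. For $\lambda$ close to $1$, the argument above shows that the number $Z$ of zeros of $N_\lambda$ to the right of $\Gamma$ satisfies
\[
Z\ge\nu(N)+\#\{\text{exceptional points with }|t|>t_0\}.
\]
We have $\Re(\lambda-S)>0$ on the line and on large arcs. Hence $\arg N_\lambda<\arg E+\frac\pi2$ at $\frac12+it_0$. The function $N$ is purely imaginary on the line. So its argument decreases by exactly $\pi n/2$ along $\Gamma$, from $\frac12+it_0$ down to the real axis. On this part of $\Gamma$, $N_\lambda\to N$ uniformly. The argument principle now gives
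\[
\pi Z\le\arg E(\tfrac12+it_0)+\frac\pi2-\frac{\pi n}2,
\]
which proves (3). \eop

\begin{thebibliography}{KKS}
\bibitem[H]{H} D. Hejhal, On a result of G. P\'olya concerning the Riemann $\xi$-function, J. Analyse Math. 55 (1990), 59--95.
\bibitem[Ki]{Ki} H. Ki, On the zeros of Weng's zeta functions, Int. Math. Res. Not. (2010), 2367--2393.
\bibitem[KKS]{KKS} H. Ki, Y. Komori and M. Suzuki, On the zeros of Weng zeta functions for Chevalley groups, Manuscripta Math. 148 (2015); arXiv:1011.4583.
\bibitem[Ko]{Ko} Y. Komori, Functional equations for Weng's zeta functions for $(G,P)/\Q$, Amer. J. Math. 135 (2013); arXiv:1011.4582.
\bibitem[LS]{LS} J. Lagarias and M. Suzuki, The Riemann hypothesis for certain integrals of Eisenstein series, J. Number Theory 118 (2006), 98--122.
\bibitem[R]{R} R. Rumely, Numerical computations concerning the ERH, Math. Comp. 61 (1993), 415--440.
\bibitem[Sp]{Sp} R. Spira, Calculation of Dirichlet $L$-functions, Math. Comp. 23 (1969), 489--497.
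\bibitem[SW]{SW} M. Suzuki and L. Weng, Zeta functions for $G_2$ and their zeros, Int. Math. Res. Not. (2009); arXiv:0802.0104.
\bibitem[V]{V} O. Vel\'asquez Casta\~n\'on, Majoration du nombre de z\'eros d'une fonction m\'eromorphe en dehors d'une droite verticale et applications, J. Anal. Math. 110 (2010); arXiv:0712.1266.
\bibitem[W1]{W1} L. Weng, A rank two zeta and its zeros, J. Ramanujan Math. Soc. 21 (2006), 205--266.
\bibitem[W2]{W2} L. Weng, Symmetries and the Riemann Hypothesis, arXiv:0803.1269.
\bibitem[W3]{W3} L. Weng, \emph{Zeta Functions of Reductive Groups and Their Zeros}, World Scientific, 2018.
\end{thebibliography}
\end{document}
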